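\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Pf}{{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\St}{\mathrm{St}}
\begin{document}
\title{The values of the combinatorial invariant of spherical CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Falbel and Wang attached to a spherical CR $3$-manifold $M$ an element $\beta(M)$ of the pre-Bloch group $\cP(\C)$, by means of a homomorphism $c$ defined on cycles of configurations of four points in $S^3$. We show that the invariants of closed manifolds are exactly the elements of the Bloch group $\cB(\C)$ fixed by complex conjugation. In fact, every class in the third integral homology of the discrete group $PU(2,1)$ comes from an unbranched spherical CR structure on a closed aspherical manifold. We also show that $c$ has kernel $U(1)$ and image $\cP(\C)^+$. Over a non-real number field $k$ stable under conjugation, the invariants are all torsion if and only if $k\cap\R$ is totally real.
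\end{abstract}

\section{Introduction}

A hyperbolic $3$-manifold of finite volume determines an element of the Bloch group $\cB(\C)$, from which one recovers its volume and, up to rationals, its Chern--Simons invariant \cite{NY}. Little is known about which elements occur. Neumann asks whether they generate the Bloch group of a number field \cite[Question 2.8]{N}.

The same question makes sense for spherical CR structures, that is, for geometric structures modeled on $S^3\subset\C^2$ with the group $G=PU(2,1)$. Let $C_\bullet(S^3)$ be the complex of generic configurations of points of $S^3$. Falbel and Wang \cite{FW} constructed a homomorphism
$$
c:H_3(C_\bullet(S^3)_G)\to\cP(\C),
$$
and for a triangulated spherical CR manifold a class $[M]$ and an invariant $\beta(M)=c([M])$. They proved that the Bloch--Wigner function vanishes on $\beta(M)$, gave conditions for $\beta(M)$ to lie in the Bloch group, and showed that it is then torsion if the cross-ratios lie in a CM field. They asked for the kernel and the image of $c$. The published version of their paper contains a non-torsion example, given by a triangulation of the complement of the knot $5_2$. Bergeron, Falbel and Guilloux \cite{BFG} related $c$ to Suslin's map on $H_3(SL_3)$, and the duality formula of \cite{FW2} shows that $\beta(M)$ is fixed by complex conjugation.

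In this paper we show that there is no further restriction:
$$
\{\,\beta(M)\ :\ M\text{ a closed spherical CR manifold}\,\}=\cB(\C)^+,
$$
where $+$ denotes the part fixed by conjugation. This follows from a stronger statement. {\sl Every class in $H_3(G,\Z)$, with $G$ discrete, is the holonomy class of a spherical CR structure on a closed connected aspherical manifold} (Theorem \ref{real}). The structures have no branching. We also answer the question on $c$, with integer coefficients. There is a split exact sequence
$$
0\to U(1)\to H_3(C_\bullet(S^3)_G)\xrightarrow{\ c\ }\cP(\C)^+\to0
$$
(Theorem \ref{kernel}). Moreover $\beta(M)$ determines $[M]$ when $M$ is closed, and it determines the holonomy class up to classes coming from the stabilizer of a point. Over a number field we obtain the exact condition for all invariants to be torsion (Theorem \ref{field}).

The homological framework is that of the Bloch--Wigner theorem \cite{DS,S}. The new point there is that every CR tetrahedron is equivalent to a sum of tetrahedra with three vertices on a $\C$-circle. For the realization we first build a branched structure and then remove the branching. Kapovich \cite{K} used this plan, with reflection groups, to obtain conformally flat metrics on connected sums $N\#N'$. He states there, without proof, that the $3$-dimensional version due to Hwang has a CR analogue. We have to prescribe the holonomy on $N$ and control the class contributed by $N'$. We do so by moving the branching onto $\C$-circles, where it can be replaced by circle bundles over surfaces.

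The paper is organized as follows. Section 2 fixes notation and lists the results we quote. In Section 3 we compute the kernel and the image of $c$. In Section 4 we construct the manifolds. Section 5 treats number fields and gives examples.

\section{Preliminaries}

Homology of a group means homology of the discrete group, with coefficients in $\Z$ unless a module is indicated.

\subsection{The Bloch group}

As in \cite{S}, $\cP(F)$ is generated by symbols $[x]$, $x\in F\setminus\{0,1\}$, subject to the 5-term relations, and $\cB(F)$ is the kernel of $\delta:\cP(F)\to\bigwedge^2F^*$, $\delta[x]=x\wedge(1-x)$. The groups $\cP(\C)$ and $\cB(\C)$ are $\Q$-vector spaces \cite{DS,S}. For four points on a complex projective line, let $\{x_0,x_1,x_2,x_3\}\in\cP(\C)$ be the class of their cross-ratio, normalized by $\{\infty,0,1,z\}=[z]$. It is taken to be $0$ if two of the points coincide. This symbol is alternating, and $\sum(-1)^i\{x_0,\dots,\hat x_i,\dots,x_4\}=0$ for any five points. We quote the following facts.

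\begin{thm}\label{known}
Let $F$ be a subfield of $\C$.
\begin{enumerate}
\item The map $\cP(F)\otimes\Q\to\cP(\C)$ is injective. If $F/F_0$ is a quadratic extension, the Galois invariant part of $\cB(F)\otimes\Q$ is $\cB(F_0)\otimes\Q$.
\item The cross-ratio map $H_3(SL_2(F))\to\cB(F)$ is onto after tensoring with $\Q$.
\item The cross-ratio map $H_3(SL_2(\R))\to\cB(\C)$ has image $\cB(\C)^+$. Its kernel is generated by the images of $H_3(\mu)$, for the finite subgroups $\mu\subset SO(2)$.
\end{enumerate}
\end{thm}

Part 1 follows from the natural isomorphism $\cB(F)\otimes\Q\cong K_3^{\rm ind}(F)\otimes\Q$ of \cite{S}, and from injectivity and Galois descent for $K_3^{\rm ind}$ \cite{L,MS}. For Part 2 see \cite{S,HT}. Part 3 combines the isomorphism $H_3(SL_2(\R))\cong H_3(SL_2(\C))^+$ (\cite{PS,Sah}, see also \cite{D}) with the Bloch--Wigner theorem \cite{DS}.

\subsection{CR geometry (see \cite{G})}

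We use the Hermitian form ${\rm diag}(1,1,-1)$, so that $S^3=\{|z|^2+|w|^2=1\}$. A $\C$-circle is the boundary of the disc in which a complex line meets the ball, and is oriented as such. It is positively transverse to the contact planes. Points are {\sl collinear} if they lie on a $\C$-circle. A tuple is {\sl generic} if its points are distinct and no three are collinear. Ordered triples of distinct points are classified under $G$ by Cartan's invariant, which is alternating. A generic ordered triple has trivial stabilizer.

Let $\cC_0=\{w=0\}\cong U(1)$, and let $G_1\cong U(1,1)$ be its stabilizer. The center $Z$ of $G_1$ consists of the rotations $R_\phi(z,w)=(z,e^{i\phi}w)$, and $G_1/Z\cong PSL_2(\R)$. The subgroup $SU(1,1)$ acts by
$$
(z,w)\mapsto\Big(\frac{az+b}{\bar bz+\bar a},\frac{w}{\bar bz+\bar a}\Big),
$$
simply transitively on $S^3\setminus\cC_0$.

Let $B$ be the stabilizer of $(1,0)$, and $T\cong\C^*$ the subgroup fixing both points $(\pm1,0)$. An element exchanging these points acts on $T$ by $\tau(\lambda)=1/\bar\lambda$. The inclusions $T\subset B\cap G_1\subset B$ induce isomorphisms in homology. Indeed, dilation by $2$ lies in $T$, and its eigenvalues on the reduced homology of the unipotent radicals are positive powers of $2$.

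\subsection{Configurations of four points}

Let $C_n=C_n(S^3)$ be the free abelian group on the generic ordered $(n+1)$-tuples, with the usual differential $d$. This is a resolution of $\Z$. We put $\cH=H_3((C_\bullet)_G)$. The map $c:\cH\to\cP(\C)$ of \cite{FW} is induced by
\begin{equation}\label{beta}
\beta(p_0,p_1,p_2,p_3)=\sum_{i=0}^3(-1)^i\{t_i,\,p_ip_0,\dots,\widehat{p_ip_i},\dots,p_ip_3\}.
\end{equation}
Here $t_i$ is the complex tangent line to $S^3$ at $p_i$, and the $i$-th symbol is taken in the pencil of lines through $p_i$. The function $\beta$ is alternating and vanishes on $dC_4$. By \cite[Proposition 3.7]{FW}, $c(\cH)\supset\cP(\C)^+$.

The resolution $C_\bullet$ gives a natural map $e:H_3(G)\to\cH$. A flat $G$-bundle over a closed oriented $3$-manifold has a class in $H_3(G)$. For a closed spherical CR manifold $M$ we denote by $h(M)$ the class of its holonomy bundle, and we have
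$$
[M]=e(h(M)),\qquad \beta(M)=c([M]).
$$
To compute these, take a triangulation whose simplices lie in charts and whose vertices are in general position, order the vertices, and sum the developed tetrahedra with their signs. This is the definition of \cite{FW}.

By \cite[Lemma 4.9]{FW}, $\delta\beta(p_0,\dots,p_3)$ is a sum of terms attached to the four oriented faces, once the vertices are lifted to $\C^3$. For a flat bundle over a closed manifold the lifts can be chosen equivariantly up to cube roots of unity, and the face terms cancel. Hence $ce(H_3(G))\subset\cB(\C)$.

\section{The kernel and the image of $c$}

\subsection{Degenerate configurations}

Let $\bar A_\bullet$ be the complex generated by all tuples of points of $S^3$, where permutations act by their sign and a tuple with a repeated point is zero. Let $A_\bullet$ be the subcomplex generated by the generic tuples. Both are resolutions of $\Z$. Writing $\cZ_n$ for $n$-cycles, we put
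$$
Q=\cZ_2(A)_G=(A_3/dA_4)_G,\qquad \bar Q=\cZ_2(\bar A)_G=(\bar A_3/d\bar A_4)_G .
$$
The class of a quadruple is written $[p_0,p_1,p_2,p_3]$. Formula (\ref{beta}) defines $c$ on $Q$. We shall often use the 5-term relation in the form
\begin{equation}\label{bip}
(p,x_0,x_1,x_2)-(q,x_0,x_1,x_2)\equiv(p,q,x_1,x_2)-(p,q,x_0,x_2)+(p,q,x_0,x_1)\pmod{d\bar A_4}.
\end{equation}

\begin{lem}\label{gen}
The group $\bar Q$ is generated by the quadruples with three collinear points.
\end{lem}

\Pf Let $R$ be the quotient of $\bar Q$ by these quadruples. Coning a quadruple from a point $q$ shows:
\begin{itemize}
\item[$(*)$] if some $q\in S^3$ is collinear with two of the vertices and also with the other two, the quadruple vanishes in $R$.
\end{itemize}
Consider a generic quadruple, and let $m\in\C^3$ represent the intersection of the lines $p_0p_1$ and $p_2p_3$. By $(*)$ we may assume $\langle m,m\rangle\ne0$. Choose vectors $n,n'$ orthogonal to $m$ on the two lines, with
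$$
\langle n,n\rangle=\langle n',n'\rangle=-\langle m,m\rangle,\qquad\langle n,n'\rangle=-r\langle m,m\rangle,\quad r\ge0 .
$$
The two $\C$-circles are parametrized by $P(x)=m+e^{ix}n$ and $P'(y)=m+e^{iy}n'$, with $x,y\in\T=\R/2\pi\Z$. Let $J\subset\Z[\T]$ be the augmentation ideal. By the 5-term relation,
$$
\Phi\big((x_1)-(x_0),(y_1)-(y_0)\big)=[P(x_0),P(x_1),P'(y_0),P'(y_1)]
$$
defines a bilinear map $J\times J\to R$. The linear maps sending the basis $(m,n,n')$ to $(m,e^{ix}n,e^{ix}n')$ and to $(m,n',n)$ are unitary. So $\Phi$ is translation invariant and symmetric.

The map $(J\otimes J)_\T\to\Z[\T]$ induced by $(x)\otimes(y)\mapsto(x-y)$ has kernel $H_1(\T,J)=H_2(\T)$, which is divisible. The value $\Phi((x)-(y),(x)-(y))$ depends only on $x-y$, so by polarization $2\Phi$ factors through this map. Therefore $\Phi$ does too. Extending to $\Z[\T]$, we get a function $F$ from $\T$ to a divisible group containing $R$, such that
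\begin{equation}\label{F}
[P(x_0),P(x_1),P'(y_0),P'(y_1)]=F(x_1-y_1)+F(x_0-y_0)-F(x_1-y_0)-F(x_0-y_1).
\end{equation}

Take $x_0=\omega-s$, $x_1=\omega+s$, $y_0=-t$, $y_1=t$. The right side of (\ref{F}) becomes $F_\omega(s-t)-F_\omega(s+t)$, where $F_\omega(x)=F(\omega+x)+F(\omega-x)$. It vanishes if $\sin s\sin t=0$. Otherwise the lines $P(x_0)P'(y_0)$ and $P(x_1)P'(y_1)$ meet at
$$
v=\sin(t-s)\,m+e^{i\omega}\sin t\;n-\sin s\;n',
$$
and
$$
\langle v,v\rangle=2\sin s\,\sin t\,\big(r\cos\omega-\cos(s-t)\big)\langle m,m\rangle .
$$
By $(*)$, $F_\omega(s+t)=F_\omega(s-t)$ whenever $\cos(s-t)=r\cos\omega$. As $s+t$ is arbitrary, $F_\omega$ is constant for every $\omega$ near $\pi/2$.

Thus $F(x)+F(\pi+\epsilon-x)$ is independent of $x$ for small $\epsilon$. Subtracting the case $\epsilon=0$, we see that $F(y+\epsilon)-F(y)$ is independent of $y$. The $\epsilon$ with this last property form a subgroup, which must be $\T$. Hence (\ref{F}) vanishes identically, and $R=0$.
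\EPf

\begin{lem}\label{inj}
The map $Q\to\bar Q$ has torsion kernel. Its cokernel is infinite cyclic, generated by any quadruple $[p,x_0,x_1,x_2]$ with $x_0,x_1,x_2$ distinct points of a $\C$-circle not containing $p$.
\end{lem}

\Pf There is an exact sequence $0\to\cZ_2(A)\to\cZ_2(\bar A)\to\bar A_2/A_2\to0$. The positively oriented collinear triples, up to cyclic order, form a basis of the last group, and $G$ permutes them transitively. The stabilizer $K$ of such a triple contains the rotations about its $\C$-circle with index $3$. We obtain an exact sequence
$$
K\xrightarrow{\ \chi\ }Q\to\bar Q\to\Z\to0,
$$
where the homomorphism $\chi$ sends $g$ to the class of $\zeta-g\zeta$, for any lift $\zeta\in\cZ_2(\bar A)$ of the triple. It remains to show that $\chi(\phi):=\chi(R_\phi)$ vanishes in $Q\otimes\Q$, where we compute from now on.

For $0<\theta,\phi<2\pi$ put $t(\theta,\phi)=[(1,0),(e^{i\theta},0),(0,1),(0,e^{i\phi})]$. The symmetries $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(-z,w)$ give $t(\theta,\phi)=t(\phi,\theta)$ and $t(\pi,\phi)=0$. Relation (\ref{bip}), with $p=(0,1)$, $q=R_\phi p$ and $x_i\in\cC_0$, gives
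\begin{equation}\label{add}
t(\theta_1+\theta_2,\phi)=t(\theta_1,\phi)+t(\theta_2,\phi)-\chi(\phi)\qquad(\theta_1+\theta_2<2\pi).
\end{equation}

We claim that $t(\theta,\theta+\pi)=0$ for $0<\theta<\pi$. Put $u=e^{i\theta}$, $a=(1+u)/2$, $b=(1-u)/2$. Then $a=u\bar a$, $b=-u\bar b$ and $|a|^2+|b|^2=1$. The quadruple is $p_0=(1,0)$, $p_1=(u,0)$, $p_2=(0,1)$, $p_3=(0,-u)$. The point $q=(a,b)\in S^3$ lies on both lines $p_0p_2$ and $p_1p_3$. The matrices
$$
M_1=\begin{pmatrix}-1&0&a\\0&b&0\\-\bar a&0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}a&0&0\\0&-1&b\\0&-\bar b&1\end{pmatrix}
$$
define elements $g_1,g_2\in G$ with
$$
g_1(p_1,q,p_0,p_2)=(p_0,p_3,p_1,q),\qquad g_2(p_3,q,p_0,p_2)=(p_2,p_1,q,p_3).
$$
Let $\zeta_i=d(p_i,q,p_0,p_2)$ for $i=1,3$. Coning from $q$ gives
$$
d(p_0,p_1,p_2,p_3)=g_1\zeta_1-g_2\zeta_3-(\zeta_1-\zeta_3).
$$
Since $\zeta_1-\zeta_3\in\cZ_2(A)$, this has the same class in $Q$ as $g_1\zeta_1-g_2\zeta_1$. That class is $\pm\chi(g)$, where $g=g_2^{-1}g_1$ permutes $q,p_0,p_2$ cyclically.

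It is enough to see that $g$ has finite order. If a matrix $M$ represents an element of $K$ and has eigenvalue $\mu$ on the polar vector of the line, then $\mu^3/\det M$ depends only on the element. This character of $K$ takes the value $e^{2i\phi}$ on a rotation of angle $\phi$. Here the polar vector is $(1,1,1)$. It is sent by $M_1$ to $\bar b\,(u,-u,1)$ and by $M_2$ to $\bar a\,(u,-u,1)$. Also $\det M_1=-b^2\bar b$ and $\det M_2=-a^2\bar a$. So the character of $g$ is $(\bar b/b)^2(a/\bar a)^2=1$, and $g^6=1$. This proves the claim.

By (\ref{add}), $0=t(\theta+\pi,\theta)=t(\theta,\theta)-\chi(\theta)$ for $0<\theta<\pi$. For $0<\theta<\pi/2$, two more applications of (\ref{add}) give
$$
\chi(2\theta)=t(2\theta,2\theta)=2\big(2t(\theta,\theta)-\chi(\theta)\big)-\chi(2\theta)=0 .
$$
Thus $\chi$ vanishes on an arc, hence on all rotations.
\EPf

\begin{lem}\label{ext}
The map $c$ extends to $\bar Q$ in such a way that, for points $x_i$ on a complex line $L$ and $p\notin L$,
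$$
c[p,x_0,x_1,x_2]=\{p^*,x_0,x_1,x_2\},\qquad c[x_0,x_1,x_2,x_3]=\{x_0,x_1,x_2,x_3\}.
$$
Here $p^*$ is the point where $L$ meets the complex tangent line at $p$.
\end{lem}

\Pf By Lemma \ref{inj}, and since $\cP(\C)$ is torsion-free, we may extend $c$ by imposing the first formula on one quadruple. By invariance and alternation, it holds for all quadruples once we show that $c$ sends the right side of (\ref{bip}) to $\{p^*,x_0,x_1,x_2\}-\{q^*,x_0,x_1,x_2\}$. Passing through a third point if necessary, we may assume that the line $pq$ meets $L$ at a point $y$ different from the $x_i$.

Apply (\ref{beta}) to the three tetrahedra. The two terms at each $x_i$ cancel, because all the lines $x_ix_j$ equal $L$. Identify the pencil at $p$ with $L$. By the 5-term relation the terms at $p$ add up to $\{p^*,x_0,x_1,x_2\}-\{y,x_0,x_1,x_2\}$. Likewise the terms at $q$ add up to $-\{q^*,x_0,x_1,x_2\}+\{y,x_0,x_1,x_2\}$. This proves the first formula. The second follows by coning from $p$.
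\EPf

Let $\cL\subset\bar Q$ be the subgroup generated by the collinear quadruples. Let $\bar Q_0$ be the kernel of the map $\bar Q\to(A_2)_G$ which takes the boundary and discards the collinear faces. Let $\pi:\bigwedge^2\C^*\to\bigwedge^2U(1)$ be induced by $z\mapsto z/\bar z$. Note that $\bigwedge^2U(1)$ is a $\Q$-vector space.

\begin{prop}\label{Q0}
(1). The map $\pi\delta c$ induces an isomorphism $\bar Q_0/\cL\to\bigwedge^2U(1)$.\\
(2). The restriction of $c$ to $\bar Q_0$ has torsion kernel and takes values in $\cP(\C)^+$.
\end{prop}

\Pf Let $\Delta_\bullet$ be the complex of $U(1)$-coinvariants of the alternating chains on $\cC_0=U(1)$. Put $o=(0,1)$, which is fixed by $(z,w)\mapsto(\lambda z,w)$, and define
$$
\kappa:\Delta_2\to\bar Q,\qquad\kappa(x_0,x_1,x_2)=[o,x_0,x_1,x_2].
$$
Then $\kappa(d\Delta_3)=\cL$, and $\kappa$ is onto by Lemma \ref{gen}. The Cartan invariant of $(o,1,e^{i\theta})$ is $(\pi-\theta)/2$ for $0<\theta<2\pi$. So coning from $o$ is an isomorphism $\Delta_1\to(A_2)_G$, and $\kappa(\xi)\in\bar Q_0$ if and only if $d\xi=0$. Thus $\bar Q_0/\cL$ is a quotient of $H_2(\Delta_\bullet)$.

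The short exact sequence formed by the alternating $1$-cycles on $U(1)$, the $1$-chains and $J$ shows that $H_1(U(1),J)=\bigwedge^2U(1)$ maps onto $H_2(\Delta_\bullet)$. This is the usual map $u\wedge v\mapsto(1,u,uv)-(1,v,uv)$. Since $o^*=\infty$, we have
$$
c\kappa(x_0,x_1,x_2)=\Big[\frac{x_2-x_0}{x_1-x_0}\Big],\qquad \pi\delta c\kappa(x_0,x_1,x_2)=\frac{x_2}{x_1}\wedge\frac{x_2}{x_0}.
$$
So $\pi\delta c$ sends the image of $u\wedge v$ to $-2\,u\wedge v$. It vanishes on $\cL$, where the cross-ratios are real. This proves (1).

By (1), the kernel of $c$ on $\bar Q_0$ lies in $\cL$. The class of a collinear quadruple depends only on its cross-ratio. Indeed, $G_1$ induces $PSL_2(\R)$ on $\cC_0$, and some orientation reversing element of $PGL_2(\R)$ permutes the four points by a double transposition. Hence $\cL$ is a quotient of $\cP(\R)$, and the kernel is torsion by Theorem \ref{known}(1).

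Finally, inversion in the unit circle shows that $c\kappa(x_0,x_1,x_2)$ minus its conjugate is
$$
\{\infty,x_0,x_1,x_2\}-\{0,x_0,x_1,x_2\}=[x_2/x_1]-[x_2/x_0]+[x_1/x_0].
$$
This depends only on the boundary in $\Delta_1$, so it vanishes on cycles.
\EPf

In particular $c(\cH)=\cP(\C)^+$. The inclusion $c(\cH)\subset\cP(\C)^+$ also follows from \cite{FW2}.

\subsection{The third homology of $PU(2,1)$}

Let $I$ be the kernel of the augmentation $C_0\to\Z$, and let $\cE$ be the cokernel of $H_3(B)\to H_3(G)$. By Shapiro's lemma there is an exact sequence
\begin{equation}\label{EI}
0\to\cE\to H_2(G,I)\to H_2(B).
\end{equation}

\begin{lem}\label{H0}
There is a subgroup $\cH_0\subset\cH$, with $\cH/\cH_0\cong U(1)$, such that:\\
(1). $e$ induces an injection $\cE\to\cH_0$ with torsion-free cokernel;\\
(2). $c(\cH_0)=c(\cH)$, and the kernel of $c$ on $\cH_0$ is torsion.
\end{lem}

\Pf The $G$-modules $C_n$, $n\ge2$, are free, so $\cH=H_1(G,\cZ_1(C))$. Also $H_n(G,C_1)=H_n(T)$. The projection $C_\bullet\to A_\bullet$ gives a diagram with exact rows
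$$
\begin{CD}
H_2(T)@>j_2>>H_2(G,I)@>>>\cH@>>>T@>j_1>>H_1(G,I)\\
@VVV @| @VVV @VVV @|\\
H_2(G,A_1)@>>>H_2(G,I)@>>>H_1(G,\cZ_1(A))@>>>H_1(G,A_1)@>>>H_1(G,I).
\end{CD}
$$
Let $\cH_0$ be the image of $H_2(G,I)$ in $\cH$. The composite of $j_n$ with $H_n(G,I)\to H_n(B)=H_n(T)$ is $\pm(1-\tau)$. Exchanging the two points of a pair shows that $\tau$ changes the sign of $H_n(T)\to H_n(G,A_1)$. The subgroup $U(1)\subset T$ is the fixed set of $\tau$ and is divisible, so it dies in $H_1(G,A_1)$. Hence $\ker j_1=U(1)$, and $\cH/\cH_0\cong U(1)$.

The $\Q$-vector space $H_2(T)$ splits into eigenspaces of $\tau$. The map $j_2$ kills the $+1$ eigenspace, and the $-1$ eigenspace injects into $H_2(B)$. With (\ref{EI}), this shows that $\cE$ injects into $\cH_0$ and that $\cH_0/\cE$ embeds in the $+1$ eigenspace. This proves (1).

The map $c$ on $\cH$ factors through
$$
H_1(G,\cZ_1(A))\to\ker\big(Q\to(A_2)_G\big)\to\bar Q_0\to\cP(\C).
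$$
All three maps have torsion kernel: the first because generic triangles have finite stabilizers, the others by Lemma \ref{inj} and Proposition \ref{Q0}. The left vertical arrow of the diagram is onto modulo torsion, since $A_1\otimes\Q$ is a summand of $C_1\otimes\Q$. So the kernel of $c$ on $\cH_0$ is torsion. As $U(1)$ dies in $H_1(G,A_1)$, the groups $\cH$ and $\cH_0$ have the same image in $H_1(G,\cZ_1(A))$. This proves (2).
\EPf

So $ce$ induces a map $\cE\to\cB(\C)^+$ with torsion kernel. Alternating chains on $\cC_0$ form a resolution of $\Z$ over $G_1$. Hence, by Lemma \ref{ext}, the restriction of $ce$ to $H_3(G_1)$ is the composite of $H_3(G_1)\to H_3(PSL_2(\R))$ with the cross-ratio map. By Theorem \ref{known}(3) it is onto $\cB(\C)^+$.

\begin{lem}\label{stab}
The map $H_3(G_1)\to\cE$ is onto.
\end{lem}

\Pf Its cokernel is torsion by the preceding remarks. We show that it is also torsion-free. For a $\C$-circle $\cC$, let $I(\cC)\subset I$ be the subgroup supported on $\cC$. Define $\St$ by
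$$
0\to\St\to\bigoplus_{\cC}I(\cC)\to I\to0 .
$$
If $x\in\cE\subset H_2(G,I)$ vanishes in $H_1(G,\St)$, it comes from $H_2(G_1,I(\cC_0))$. A preimage has zero image in $H_2(B\cap G_1)\cong H_2(B)$, so it comes from $H_3(G_1)$. Hence our cokernel embeds in $H_1(G,\St)$.

Two distinct points lie on exactly one $\C$-circle. So $\St$ is the quotient of $\cZ_1(A)$ by the cycles supported on a $\C$-circle. It is generated by the generic triangles, and we get an exact sequence $0\to\mathcal R\to A_2\to\St\to0$. Here $\mathcal R$ is the quotient of $\cZ_2(\bar A)$ by the boundaries of the collinear quadruples, so $\mathcal R_G=\bar Q/\cL$. This gives an exact sequence
$$
H_1(G,A_2)\to H_1(G,\St)\to\bar Q_0/\cL .
$$
By Proposition \ref{Q0}(1), it suffices to show that the first map is zero.

The stabilizer of an unordered generic triple is $\Z/3$ or $S_3$, and it acts on the orientation by the sign. As $H_1(\Z/2,\Z^{\rm sign})=0$, the group $H_1(G,A_2)$ is generated by the images of the groups $H_1(\langle g\rangle,\Z\sigma)$, where $g$ has order $3$ and $\sigma=(p,gp,g^2p)$. Such a $g$ is conjugate to a diagonal element, so it preserves a $\C$-circle. Take a point $x$ on this circle, and let $\eta$ be the closed path through $p,gp,gx,x$. In $\St$ we have $\sigma=(1+g+g^2)\eta$, because the triangle $(x,gx,g^2x)$ is collinear. So $\Z\sigma\to\St$ factors through the free module $\Z[\langle g\rangle]$, and it vanishes on $H_1$.
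\EPf

\begin{thm}\label{BW}
The sequence $H_3(B)\to H_3(G)\xrightarrow{\ ce\ }\cB(\C)^+\to0$ is exact.
\end{thm}

\Pf We must show that $ce$ is injective on $\cE$. The group $PSL_2(\R)$ is perfect. The spectral sequence of its double cover therefore shows that $H_n(SU(1,1))\to H_n(PSL_2(\R))$ is onto for $n=3$, and has cokernel of order at most $2$ for $n=2$.

Let $\mathcal N$ be the kernel of $H_3(G_1)\to H_3(PSL_2(\R))$. In the spectral sequence of $Z\to G_1\to PSL_2(\R)$ we have $E^2_{1,2}=0$ and $E^2_{2,1}=H_2(PSL_2(\R))\otimes Z$. Compare it with the spectral sequence of $SU(1,1)\times Z$. Since $Z$ is divisible, we find that $\mathcal N$ is generated by the image of $H_3(Z)$ and the products $x\times\lambda$, with $x\in H_2(SU(1,1))$ and $\lambda\in Z$. The image of $H_3(Z)$ vanishes in $\cE$, as $Z\subset B$.

Fix $x$, and let $\Lambda\subset Z$ be the subgroup of those $\lambda$ for which $x\times\lambda=0$ in $\cE$. Since $ce(x\times\lambda)=0$, the quotient $Z/\Lambda$ is torsion, so $\Lambda$ is uncountable. Represent $x$ by a cycle in the bar complex. Then $\lambda\in\Lambda$ means that the product cycle is the sum of a $3$-cycle of $B$ and the boundary of a $4$-chain of $G$. Once the numbers of terms and the integer coefficients are fixed, this is a semialgebraic condition on $\lambda$, by the Tarski--Seidenberg theorem. So $\Lambda$ is a countable union of semialgebraic subsets of the circle $Z$. One of them is infinite and contains an arc. Hence $\Lambda=Z$, and $\mathcal N$ vanishes in $\cE$.

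By Lemma \ref{stab}, $H_3(SU(1,1))$ now maps onto $\cE$. By Theorem \ref{known}(3), the kernel of $ce$ on $\cE$ is generated by classes coming from finite groups of maps $(z,w)\mapsto(\lambda^2z,\lambda w)$. The maps $(z,w)\mapsto(\lambda^2z,w)$ have the same projection to $PSL_2(\R)$, so they give the same classes modulo $\mathcal N$. They fix the point $(0,1)$, so these classes vanish in $\cE$.
\EPf

\begin{thm}\label{kernel}
There is a split exact sequence
$$
0\to U(1)\to H_3(C_\bullet(S^3)_G)\xrightarrow{\ c\ }\cP(\C)^+\to0 .
$$
For closed spherical CR manifolds $M$ and $M'$, the following are equivalent: $\beta(M)=\beta(M')$; $[M]=[M']$; $h(M)-h(M')$ comes from $H_3(B)$.
\end{thm}

\Pf By Theorem \ref{BW}, $\cE$ is torsion-free. By Lemma \ref{H0} the group $\cH_0$ is then torsion-free, and $c$ maps it isomorphically onto $\cP(\C)^+$. Hence $\cH=\cH_0\oplus\ker c$ and $\ker c\cong U(1)$. The last statement follows from Lemma \ref{H0}(1) and Theorem \ref{BW}.
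\EPf

\section{Closed manifolds with a given invariant}

In this section $k$ is a subfield of $\C$, stable under conjugation and not contained in $\R$. The main case is $k=\C$. Put $k_0=k\cap\R$, and let $G(k)$ be the image of $SU(2,1;k)$ in $G$. This group is simple \cite{Di} and dense in $G$, and it contains $SU(1,1;k)\cong SL_2(k_0)$. A {\sl $k$-structure} is a $(G(k),S^3)$-structure, and a {\sl $k$-circle} is a $G(k)$-translate of $\cC_0$. A closed manifold with a $k$-structure has a holonomy class $h(M)\in H_3(G(k))$.

We will repeatedly replace a compact piece $V$ of a manifold by another piece $W$ with the same boundary. The flat bundle will be trivialized on $V$, and compatibly on $\partial W$. The holonomy class then changes by the class of the closed manifold $W\cup-V$.

\subsection{Branching along $\C$-circles}

\begin{dfn}
A map $f$ from an oriented $3$-manifold to $S^3$ is {\sl branched} if it is an orientation preserving local homeomorphism outside an interior link, and each component of the link has a neighborhood on which $f$ is a double cover of a smooth solid torus in $S^3$, branched along its core. It is {\sl round} if these solid tori can be taken to be $G(k)$-translates of the tubes $\mathcal U_r=\{|z|\ge r\}$ about $\cC_0$.
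\end{dfn}

Suppose that $D$ is a smooth closed disc in the unbranched part of $f:Y\to S^3$, and that $f|_D$ is injective. Cut $Y$ along $D$, cut a copy of $S^3$ along $f(D)$, and glue each side of one slit to the opposite side of the other. This {\sl cross-gluing} gives a branched map $Y\#S^3\to S^3$ with one new branch circle $\partial D$. It is the analogue of bubbling for complex projective structures (see \cite{GKM}). The two discs in the new manifold bounded by $\partial D$ are the {\sl lips} of the slit. Several discs with disjoint images can be cross-glued to a single copy of $S^3$.

\begin{lem}\label{seifert}
Let $V\to\mathcal U_r$ be the identity, or a double cover branched along $\cC_0$. There is a $k$-structure on $W=S_0\times S^1$, for some compact surface $S_0$ of positive genus with one boundary component, such that $\partial W$ and $\partial V$ have isomorphic collars. Replacing $V$ by $W$ does not change the holonomy class.
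\end{lem}

\Pf The hyperbolic surface glued from a regular $4g$-gon contains an embedded disc whose radius tends to infinity with $g$. So for every large $g$ there is a cocompact surface group of genus $g$ acting on the unit disc, with quotient $S$, such that $\{|z|\le r\}$ embeds in $S$. It lifts to a subgroup $\Gamma\subset SU(1,1)$. Representations into $SL_2(\Q)$ are dense among the Fuchsian representations of a closed surface group \cite{T}. So we may assume $\Gamma\subset SU(1,1;k)$.

The map $(z,w)\mapsto z$ makes $\Gamma\backslash(S^3\setminus\cC_0)$ a circle bundle over $S$. It is a fiberwise double cover of the unit tangent bundle, so its Euler number is $\pm(g-1)$. Let $W_0$ be the complement in it of the image of $\{|z|<r\}$. Then $W_0$ and $\mathcal U_r$ have the same boundary collar, and the fiber $m$ of $W_0$ is a meridian of $\mathcal U_r$. In the first case take $W=W_0$.

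In the second case, let $\ell\subset\partial\mathcal U_r$ be a curve on which $w$ is constant. The cover $\partial V\to\partial\mathcal U_r$ is given by a homomorphism $\nu$ to $\Z/2$ with $\nu(m)=1$. In $H_1(W_0,\Z/2)$ we have $m\ne0$ and $\ell=(g-1)m$. Choose $g$ with $g-1\equiv\nu(\ell)$. Then $\nu$ extends to $W_0$, and we let $W$ be the corresponding double cover.

In both cases $W$ is a circle bundle over $S_0$ whose fiber is a meridian of $V$. So $W\cup-V$ has the free fundamental group $\pi_1(S_0)$, and its holonomy class is zero.
\EPf

The next lemma trades branching along an arbitrary knot for round branching.

\begin{lem}\label{necklace}
Let $U\subset S^3$ be a smooth solid torus, and let $\Sigma\to\partial U$ be a double cover which is non-trivial on the meridian.\\
(1). There are a compact connected manifold $Y$ with boundary $\Sigma$ and a round branched map $Y\to S^3$ which, on a collar of $\Sigma$, is the double cover of the collar of $\partial U$ in $U$.\\
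(2). There is a link $L$ of $k$-circles in the interior of $U$ such that the meridian of $U$ is not null-homotopic in $U\setminus L$.
\end{lem}

\Pf Write $p\to q$ for the positively oriented arc from $p$ to $q$ of the $\C$-circle through $p$ and $q$. Given an open ball $O\subset U$ and $p\in O$, there is a point $q\ne p$ such that the $\C$-circle through $p$ and $q$ lies in $O$. The same then holds, with the same $q$, for all points near $p$. Subdividing the core of $U$, we find that it is homotopic to a closed zigzag
$$
p_0\to p_1\leftarrow p_2\to\cdots\leftarrow p_n=p_0,\qquad n\ge4\text{ even},
$$
such that the whole $\C$-circle $a_j$ through $p_{j-1}$ and $p_j$ lies in the interior of $U$. We may assume that the vertices are generic. Indices are taken modulo $n$.

In Heisenberg coordinates centered at $p_i$, let $D_i$ be a small round disc about the origin in the horizontal plane. It is bounded by a $\C$-circle and is tangent at $p_i$ to the contact plane. If these discs are small, they are disjoint and lie in the interior of $U$, and $a_j$ meets their union only at $p_{j-1}$ and $p_j$, transversally. The two arcs of the zigzag at $p_i$ lie on the same side of $D_i$, since both arrive at $p_i$ or both leave it.

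Move each $a_j$ and each $D_i$ by a small element of $G$, so that the $a_j$ become pairwise disjoint and all the $a_j$ and $\partial D_i$ become $k$-circles. The discs $D_{j-1}$ and $D_j$ cut $a_j$ into an arc $\alpha_j$, close to the arc of the zigzag, and a complementary arc $\alpha'_j$.

Cross-glue $U$ with one copy of $S^3$ along all the $D_i$. We obtain a round branched map $X\to S^3$ with $\partial X=\partial U$. The arc $\alpha_j$ in $U$ and the arc $\alpha_j'$ in the copy of $S^3$ form a closed curve $\tilde a_j\subset X$, which maps homeomorphically onto $a_j$. The curves $\tilde a_i$ and $\tilde a_{i+1}$ cross the same lip $D_i^*$ of the $i$-th slit, once each. Join the two crossing points by an arc $\epsilon_i\subset D_i^*$. Modulo $2$,
$$
\sum_j\tilde a_j=\sum_j(\alpha_j+\epsilon_j)+\sum_j(\alpha'_j+\epsilon_j).
$$
Cutting along a disc has the effect of removing a ball. So the first sum is a loop in the slit copy of $U$, homologous there to a longitude. The second is a loop in the slit copy of $S^3$, and is null-homologous.

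The cover $\Sigma$ is defined by intersection modulo $2$ with a curve $\ell\subset\partial U$, which meets the meridian an odd number of times. Thus $\ell+\sum\tilde a_j$ bounds a $2$-chain modulo $2$ in $X$. Intersection with this chain defines a double cover $Y\to X$, branched along the $\tilde a_j$, which restricts to $\Sigma$ on the boundary. The branch circle $\partial D_i^*$ bounds a disc meeting $\bigcup\tilde a_j$ in two points. So $Y\to X$ is trivial over a neighborhood of this circle. Therefore $Y\to S^3$ is a round branched map, which proves (1).

For (2), let $L$ consist of the $a_j$ and the $\partial D_i$. Over $U\setminus L$ the map $Y\to S^3$ is a covering of degree $4$. The meridian of $U$ has a lift in $\Sigma$ which is not closed, so it is not null-homotopic.
\EPf

\subsection{Immersed spheres}

\begin{lem}\label{sphere}
Every immersion $\varphi:S^2\to S^3$ can be written as $f\circ\iota$, where $f:Y\to S^3$ is a branched map, $Y$ is homeomorphic to $S^3$, and $\iota$ is a smooth embedding into the unbranched part of $Y$.
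\end{lem}

\Pf Call such an immersion {\sl liftable}. Embeddings are liftable, and any two immersions of $S^2$ in $S^3$ are regularly homotopic \cite{Sm}. So it suffices to show that liftability is locally constant. Thicken $\varphi$ to an immersion $F:S^2\times[-1,1]\to S^3$. Up to reparametrization, every immersion near $\varphi$ is a graph $x\mapsto F(x,u(x))$, with $u:S^2\to(-1,1)$. We show that if one graph is liftable, so is any other.

By a partition of unity, we can pass from one function to another by finitely many steps $u\mapsto u+v$ of the following kind. The function $v$ has constant sign and is supported in the interior of a disc $\Omega\subset S^2$. For some $\epsilon>\max|v|$, the map $F$ is injective on $\{(x,t):x\in\Omega,\ |t-u(x)|\le\epsilon\}$. Changing the coordinate $t$, we may assume $u=0$ and $v\ge0$.

A lift of the graph of $0$ extends, for some $0<\eta<\epsilon$, to an embedding $\iota$ of $S^2\times[-\eta,\eta]$ in the unbranched part of $Y$, with $f\iota=F$. Cross-glue $Y$ with a copy of $S^3$ along $\iota(\Omega\times\{\eta\})$. Send $x$ to $\iota(x,v(x))\in Y$ if $v(x)\le\eta$, and to $F(x,v(x))$ in the new copy of $S^3$ if $v(x)\ge\eta$. The two definitions agree on the lip which joins the lower side of the slit in $Y$ to its upper side in the new copy. The resulting map is injective and misses the branch circles. So the graph of $v$ is liftable.
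\EPf

\subsection{The realization theorem}

\begin{thm}\label{real}
Every class in $H_3(G(k))$ is the holonomy class of a $k$-structure on a closed connected aspherical $3$-manifold.
\end{thm}

\Pf {\sl Step 1: a structure on a punctured manifold.} Let $\tilde G$ be the universal cover of $G$. The preimage $\tilde G(k)$ of $G(k)$ is a central extension of $G(k)$ by $\pi_1(G)\cong\Z$. In its Gysin sequence
$$
H_3(\tilde G(k))\to H_3(G(k))\to H_1(G(k))
$$
the last group is zero. Classes of degree $3$ are represented by manifolds. So the given class comes from a closed connected oriented $3$-manifold $N$ and a representation $\rho:\pi_1N\to G(k)$ which lifts to $\tilde G$.

Let $E\to N$ be the flat $S^3$-bundle of $\rho$, with its horizontal foliation. Since $\tilde G$ is $2$-connected, $E$ is a trivial bundle. Along a constant section $s$, the normal bundle of the foliation is trivial. So is $TN$, and we choose an orientation preserving isomorphism between them.

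The Gromov--Phillips theorem \cite{Gr,Ph} says that a map from an open manifold to a foliated manifold, together with an epimorphism from the tangent bundle to the pulled back normal bundle, is homotopic to the pair defined by a map transverse to the foliation. Apply it to $s$ on $N$ minus a point. Lift the transverse map to a map from the universal cover to $\tilde N\times S^3$, and project to $S^3$. We get a $\rho$-equivariant, orientation preserving local diffeomorphism. Thus $N$ minus a point has a $k$-structure with holonomy $\rho$.

{\sl Step 2: closing it up.} Let $N_0$ be the complement of an open ball about the puncture. The developing map immerses the sphere $\partial N_0$ in $S^3$. By Lemma \ref{sphere}, this immersion lifts to an embedding in some $Y\cong S^3$, and so does its extension to a thin collar. Glue to $N_0$ the ball of $Y$ lying on the side opposite to this collar. We recover $N$ with the flat bundle of $\rho$. It now carries a $k$-structure outside a link contained in the ball, where the developing map is a branched map.

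Each component of the link has a neighborhood $V$ which is a branched double cover of a solid torus in $S^3$. Replace $V$ by the manifold given by Lemma \ref{necklace}(1). Both pieces have trivial holonomy, so the class does not change. All the branching is now round, and we remove it by Lemma \ref{seifert}. The result is a closed connected manifold $M$, of the form $N\#N'$, with an unbranched $k$-structure in the given class.

{\sl Step 3: asphericity.} By a theorem of Myers \cite{My}, every knot in a closed connected $3$-manifold is homotopic to one whose exterior is irreducible with incompressible boundary. Take such a knot in $M$ which is null-homotopic. The developing map is single valued near it, and after a small isotopy it is injective on the knot. So it identifies a tubular neighborhood $U$ of the knot with a solid torus in $S^3$.

Take a minimal link $L\subset U$ satisfying Lemma \ref{necklace}(2); it is not empty. The exterior of $L$ in $U$ is irreducible. Indeed, a sphere in it bounds a ball in $U$, and any components of $L$ inside this ball could be deleted. This exterior has at least two boundary tori, so it is not a solid torus, and its boundary is therefore incompressible.

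Using Lemma \ref{seifert}, replace a thin tube about each component of $L$ by a piece $S_0\times S^1$. The class does not change. The new manifold is a union of irreducible pieces along incompressible tori, so it is aspherical.
\EPf

Taking $k=\C$ and using Theorem \ref{BW}, we obtain the main result.

\begin{cor}\label{values}
An element of $\cP(\C)$ is the invariant $\beta(M)$ of a closed spherical CR manifold if and only if it lies in $\cB(\C)^+$. In that case $M$ can be taken connected and aspherical.
\end{cor}

\noindent{\bf Remarks}
\begin{enumerate}
\item The manifolds we construct contain incompressible tori. We do not know whether every element of $\cB(\C)^+$ comes from a spherical CR structure on a closed hyperbolic manifold.
\item In \cite{FW} the Chern--Simons invariant $CS(M)\in\R/\pi^2\Q$ is defined as the real part of the Bloch regulator of $\beta(M)$. By Corollary \ref{values}, it vanishes for all closed spherical CR manifolds if and only if the regulator vanishes on $\cB(\C)^+$. Ramakrishnan's conjecture on the injectivity of the regulator (see \cite{NY}) predicts that it does not. We do not settle this.
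\end{enumerate}

\section{Number fields and examples}

Let $k\subset\C$ be a non-real number field stable under conjugation, and let $k_0=k\cap\R$. If the cross-ratios of a CR triangulation of $M$ lie in $k$, we may regard $\beta(M)$ as an element of $\cP(k)\otimes\Q$.

\begin{thm}\label{field}
The invariants of the closed spherical CR manifolds having a triangulation with cross-ratios in $k$ span $\cB(k_0)\otimes\Q$. In particular, they are all torsion if and only if $k_0$ is totally real.
\end{thm}

\Pf Such an invariant lies in $\cB(\C)^+$. By Theorem \ref{known}(1), and because $\bigwedge^2k^*\otimes\Q$ injects into $\bigwedge^2\C^*$, it lies in $\cB(k_0)\otimes\Q$.

Conversely, on $H_3(SU(1,1;k))=H_3(SL_2(k_0))$ the map $ce$ is the cross-ratio map. By Theorem \ref{known}(2) its image spans $\cB(k_0)\otimes\Q$. By Theorem \ref{real}, each of these classes comes from a closed manifold with a $k$-structure. The points with coordinates in $k$ are dense in $S^3$. So we can move the vertices of a fine triangulation to generic points whose coordinates in the charts lie in $k$. The cross-ratios then lie in $k$.

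Finally, by Borel's theorem \cite{Bo}, the dimension of $\cB(k_0)\otimes\Q$ is the number of complex places of $k_0$.
\EPf

\subsection{An invariant of infinite order}

Let $\theta$ be the real root of $x^3=x+1$. Then $1-\theta=-\theta^{-4}$, so $[\theta]\in\cB(\C)^+$. An automorphism of $\C$ takes $\theta$ to a non-real root, where the Bloch--Wigner function is not zero. Hence $[\theta]$ has infinite order. By Corollary \ref{values}, it is the invariant of a closed aspherical spherical CR manifold. The two knot and link complements computed in the 2010 version of \cite{FW} have invariant $0$ in $\cB(\C)$.

\subsection{A field which is not CM}

Let $k=\Q\big(\sqrt{1-\sqrt2}\,\big)$. It has two real places and one complex place. So it is not contained in a CM field, and $\cB(k)$ has rank one. Since $k_0=\Q(\sqrt2)$ is totally real, every closed spherical CR manifold with cross-ratios in $k$ has torsion invariant. By Theorem \ref{kernel}, its class $[M]\in H_3(C_\bullet(S^3)_G)$ is zero.

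\end{document}
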